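# A short proof of the existence of normal metrics with prescribed nonpositive Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ye and Zhou proved that $(-\Delta)^n u=Ke^{2nu}$ has a solution $u=\alpha\log|x|+\ell+o(1)$ in $\mathbb R^{2n}$ for every $0<\alpha<\alpha_1(K)$, provided $K\le 0$ is polynomially bounded or radial. We give one short proof of both cases. Jensen's inequality provides an explicit invariant set for Schauder's theorem, so no elliptic estimate, blow-up analysis or maximum principle is needed. The method also settles the borderline case $\alpha=\alpha_1(K)$, which their paper leaves open.

## 1. Introduction

Let $n\ge1$, and write $m=2n$ and $\langle x\rangle=2+|x|$. Throughout, $K:\mathbb R^m\to(-\infty,0]$ is measurable, locally bounded, and not zero almost everywhere. The metric $e^{2u}|dx|^2$ has $Q$-curvature $K$ when

$$(-\Delta)^n u=Ke^{mu}\quad\text{in }\mathbb R^m. \tag{1}$$

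A *solution* is a continuous function satisfying (1) in the sense of distributions. By standard regularity theory it lies in $W^{m,p}_{\rm loc}$ for all $p<\infty$, and it is classical if $K$ is locally Hölder continuous.

Recall that $(-\Delta)^n\log\frac1{|x|}=\gamma_n\delta_0$, where $\gamma_n=2^{2n-1}(n-1)!\,\pi^n$. A solution is *normal* if its total curvature $\Lambda_u=\int Ke^{mu}\,dx$ is finite and, for some constant $c$,

$$u(x)=c+\frac1{\gamma_n}\int\log\frac{\langle y\rangle}{|x-y|}\,K(y)e^{mu(y)}\,dy. \tag{2}$$

Writing $|y|$ for $\langle y\rangle$ here, as in [HYZ], only changes $c$. Finally, put

$$\alpha_1(K)=\sup\{\beta\in\mathbb R:\ K\langle x\rangle^{m\beta}\in L^1(\mathbb R^m)\}.$$

**Theorem 1.** *Let $0<\alpha<\alpha_1(K)$. Assume that either*

- **(P)** *$|K(x)|\le C\langle x\rangle^{\lambda}$ for some constants $C,\lambda\ge0$, or*
- **(R)** *$K$ is radial.*

*Then (1) has a normal solution $u$ with $\Lambda_u=-\alpha\gamma_n$ such that*

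$$u(x)-\alpha\log|x|\ \text{ has a finite limit as }|x|\to\infty. \tag{3}$$

*In case (R), $u$ can be taken radial.*

For $n\ge2$ and continuous $K$, case (P) is the main existence theorem of Huang, Ye and Zhou [HYZ, Theorem 1.5], and case (R) is their Theorem 1.7.

### Previous work

For $n=1$, Cheng and Ni [CN1, CN2] studied this problem and introduced $\alpha_1(K)$. Chen, Ye and Zhou [CYZ] studied it without growth assumptions. Chanillo and Kiessling [CK] constructed planar solutions $u=\alpha\log|x|+o(\log|x|)$ from the mean-field limit of a system of particles with logarithmic interaction. Kiessling [K] observed that this construction extends to all dimensions. Variational methods have been applied to related problems: constant negative $Q$-curvature with conical singularities, using the Moser–Trudinger inequality [C], and curvature that is positive somewhere [LM].

For $n\ge2$, the only proof of Theorem 1 that I know is the one in [HYZ]. It applies the Leray–Schauder theorem, and so needs a priori bounds along a homotopy. In case (P), these are obtained from:

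- a local upper bound for $Q$-curvature equations [HM, Theorem 4.2], followed by $C^{2n-1}$ estimates;
- a Kelvin transform and $L^p$ theory for a polyharmonic boundary value problem;
- a theorem on isolated singularities of polyharmonic inequalities [GMT, Theorem 3.1];
- an iterated maximum principle.

Case (R) is proved there by a separate ODE analysis.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces all of these a priori estimates by the single inequality (7). Beyond basic integration theory, weak compactness in $L^2$ and the fundamental solution above, it uses only the following textbook result.

**Schauder's theorem** [GT, Corollary 11.2]. *A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.*

Section 3 is not needed for Theorem 1. It uses the same inequality to treat the borderline case left open in [HYZ, Remark 1.6].

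**Theorem 2.** *Let $\alpha\in\mathbb R$.*

*(a) If $0<\alpha\le\alpha_1(K)$, then (1) has a normal solution with $\Lambda_u=-\alpha\gamma_n$. Neither (P) nor (R) is required.*

*(b) Assume (P), and let $u$ be a normal solution with $\Lambda_u=-\alpha\gamma_n$. Then $0<\alpha\le\alpha_1(K)$, and $u(x)/\log|x|\to\alpha$ as $|x|\to\infty$. Moreover, (3) holds if and only if*

$$\int|K|\langle x\rangle^{m\alpha}\log\langle x\rangle\,dx<\infty. \tag{4}$$

To my knowledge, part (a) and the criterion (4) at $\alpha=\alpha_1(K)$ are new for $n\ge2$. The bound $\alpha\le\alpha_1(K)$ and the limit of $u/\log|x|$ are due to [HYZ, Theorem 1.2 and Corollary 1.3]. We reprove them for completeness.

The individual ingredients are classical. Making the logarithmic kernel nonnegative by a weight is standard in potential theory [ST]. Bounding a partition function from below by Jensen's inequality is standard in statistical mechanics. Our fixed point equation is the mean-field equation of [CK, K], which also describes thermal equilibrium measures [S, §2.5]. Those works reach it through a particle limit or by minimizing a free energy. Here it is solved directly.

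## 2. Proof of Theorem 1

Put
$$h=|K|\langle x\rangle^{m\alpha},\qquad d\mu=h\,dx.$$
Since $\alpha<\alpha_1(K)$, condition (4) holds. That is, $\log\langle x\rangle\in L^1(\mu)$. In particular, $\mu$ is a finite nonzero measure.

### Step 1. A nonnegative kernel

Define
$$G(x,y)=\log\frac{\langle x\rangle\langle y\rangle}{|x-y|}=H(x,y)+\kappa(x-y),$$
where
$$H(x,y)=\log\frac{\langle x\rangle\langle y\rangle}{\max(2,|x-y|)},\qquad \kappa(z)=\log^+\frac2{|z|}.$$
Each of the numbers $\langle x\rangle$, $\langle y\rangle$ and $\max(2,|x-y|)$ is at least $2$ and at most the sum of the other two. Hence each is at most the product of the other two, which gives

$$0\le H(x,y)\le 2\min\big(\log\langle x\rangle,\log\langle y\rangle\big). \tag{5}$$

In particular $G\ge0$.

Fix a ball $B$ with $\mu(B)>0$. The function $\kappa$ is square integrable with compact support, and $h$ is locally bounded. So the bound $G(x,y)\le2\log\langle x\rangle+\kappa(x-y)$ shows that

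$$G(x,\cdot)\in L^2(\mu)\ \text{ for every }x,\qquad M:=\sup_{y}\frac1{\mu(B)}\int_BG(x,y)\,d\mu(x)<\infty. \tag{6}$$

### Step 2. The fixed point

Let $A=e^{m\alpha M}/\mu(B)$ and
$$\mathcal C=\Big\{f\in L^2(\mu):\ 0\le f\le A,\ \int f\,d\mu=1\Big\}.$$
This set contains the constant $1/\mu(\mathbb R^m)$. It is closed, bounded and convex, hence weakly sequentially compact. For $f\in\mathcal C$, define
$$V_f(x)=\int G(x,y)f(y)\,d\mu(y),\qquad Z_f=\int e^{-m\alpha V_f}\,d\mu,\qquad Tf=\frac{e^{-m\alpha V_f}}{Z_f}.$$
By (6) and Tonelli's theorem, the $\mu$-average of $V_f$ over $B$ is at most $M$. Jensen's inequality therefore gives

$$Z_f\ \ge\ \int_Be^{-m\alpha V_f}\,d\mu\ \ge\ \mu(B)\,e^{-m\alpha M}\ =\ \frac1A. \tag{7}$$

Since $V_f\ge0$, it follows that $Tf\le A$. Thus $T$ maps $\mathcal C$ into itself.

Suppose $f_j\rightharpoonup f$ weakly in $\mathcal C$. By (6), $V_{f_j}(x)\to V_f(x)$ for every $x$. Bounded convergence gives $Z_{f_j}\to Z_f$, and then $Tf_j\to Tf$ in the norm of $L^2(\mu)$. So $T$ is continuous and $T(\mathcal C)$ is relatively compact. By Schauder's theorem, there is $f\in\mathcal C$ with $f=Tf$.

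In case (R), both $G$ and $\mu$ are rotation invariant. We then apply Schauder's theorem to the set of radial elements of $\mathcal C$, which is nonempty, closed, convex and preserved by $T$. This makes $f$ and $V_f$ radial.

### Step 3. The solution

Set

$$u=\alpha\log\langle x\rangle-\alpha V_f+c,\qquad\text{where } e^{mc}=\alpha\gamma_n/Z_f. \tag{8}$$

Then $Ke^{mu}=-\alpha\gamma_n\,h\,Tf=-\alpha\gamma_n fh$ almost everywhere, so $\Lambda_u=-\alpha\gamma_n$. Since $\int f\,d\mu=1$, formula (8) can be written as
$$u(x)=c-\alpha\int\log\frac{\langle y\rangle}{|x-y|}\,f(y)h(y)\,dy,$$
which is (2). The function $u$ is continuous, because

$$V_f(x)=\int H(x,y)f(y)\,d\mu(y)+\big(\kappa*(fh)\big)(x). \tag{9}$$

Indeed, the first term is continuous by (5) and dominated convergence. The second is the convolution of a compactly supported $L^1$ function with a locally bounded function.

Now integrate (2) against $(-\Delta)^n\varphi$, where $\varphi\in C_c^\infty(\mathbb R^m)$. Fubini's theorem applies by Step 1, and the fundamental solution gives (1). So $u$ is a normal solution.

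### Step 4. The limit at infinity

By (8), it remains to show that $V_f$ has a finite limit as $|x|\to\infty$. For fixed $y$ we have $H(x,y)\to\log\langle y\rangle$. By (4), (5) and dominated convergence, the first term of (9) tends to $\int f\log\langle y\rangle\,d\mu<\infty$. The second term lies between $0$ and $A\,(\kappa*h)(x)$. So it suffices to prove that $(\kappa*h)(x)\to0$.

*Case (P).* Here $h\le C\langle y\rangle^N$ with $N=\lambda+m\alpha$. Use the inequality $\log^+s\le\log t+s/t$, valid for $s>0$ and $t\ge1$, with $s=2/|x-y|$ and $t=\langle y\rangle^{N+1}$. This gives

$$(\kappa*h)(x)\le(N+1)\int_{|y-x|<2}h(y)\log\langle y\rangle\,dy+2C\int_{|y-x|<2}\frac{dy}{\langle y\rangle\,|x-y|}. \tag{10}$$

The first integral tends to $0$ by (4). The second is $O(1/|x|)$, because $m\ge2$.

*Case (R).* Let $|x|\ge2$, and let $\theta\in[0,\pi]$ be the angle between $x$ and $y$. Then $|x-y|\ge|x|\sin\theta\ge2\sin\theta$, so $\kappa(x-y)\le\log(1/\sin\theta)$. The right side has a finite mean $c_m$ over the unit sphere. Since $h$ is radial, polar coordinates give
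$$(\kappa*h)(x)\le c_m\int_{|y|>|x|-2}h(y)\,dy\longrightarrow0.$$

This proves Theorem 1. ∎

## 3. The borderline case: proof of Theorem 2

### Proof of (a)

Define $h$ and $\mu$ as before. The measure $\mu$ may now be infinite. However, the constants $M$ and $A$ involve only its restriction to $B$, so they are still finite.

Let $B_j=\{|x|<j\}$, with $j$ so large that $B\subset B_j$. Apply Step 2 to the finite measure $\mu|_{B_j}$, and extend the fixed point by zero. This gives functions $f_j$ with
$$f_j=a_j\mathbf 1_{B_j}e^{-m\alpha V_{f_j}},\qquad 0<a_j\le A,\qquad \int f_j\,d\mu=1.$$

*No mass escapes to infinity.* Put $\tau_j(r)=\int_{|y|\ge r}f_j\,d\mu$. Given $\varepsilon\in(0,1)$, choose $r_j$ with $\tau_j(r_j)=\varepsilon$, which is possible because $\tau_j$ is continuous.

If $|x|\le|y|$, then $|x-y|\le2\langle y\rangle$, and so $G(x,y)\ge\log(\langle x\rangle/2)$. Since $G\ge0$ everywhere,
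$$V_{f_j}(x)\ge\varepsilon\log(\langle x\rangle/2)\qquad\text{for }|x|\le r_j.$$
Splitting the integral $\tau_j(R)$ at radius $r_j$, we obtain for all $j$ and $R$
$$\tau_j(R)\le\varepsilon+2^{m\alpha\varepsilon}A\int_{|x|\ge R}|K|\langle x\rangle^{m\alpha(1-\varepsilon)}\,dx.$$
The last integral tends to $0$ as $R\to\infty$, because $\alpha(1-\varepsilon)<\alpha_1(K)$. As $\varepsilon$ was arbitrary,

$$\lim_{R\to\infty}\ \sup_j\tau_j(R)=0. \tag{11}$$

*Passing to the limit.* We have $\int f_j^2\,d\mu\le A$. So along a subsequence, $a_j\to a\in[0,A]$ and $f_j\rightharpoonup f$ in $L^2(\mu)$, with $0\le f\le A$. Testing against indicator functions of annuli gives $\int_{|y|\ge R}f\,d\mu\le\sup_j\tau_j(R)$.

By (11), it follows that $\int\phi f_j\,d\mu\to\int\phi f\,d\mu$ whenever $\phi$ is locally in $L^2(\mu)$ and bounded outside some ball. Taking $\phi=1$ gives $\int f\,d\mu=1$. Taking $\phi=G(x,\cdot)$, which is allowed by (5), gives $V_{f_j}(x)\to V_f(x)$ for every $x$.

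Hence $f_j\to ae^{-m\alpha V_f}$ pointwise and boundedly, so $f=ae^{-m\alpha V_f}$ $\mu$-almost everywhere. Since $\int f\,d\mu=1$, we have $a>0$ and $Z_f=1/a$. Step 3 did not use the finiteness of $\mu$, so it yields the required normal solution. ∎

### Proof of (b)

Since $K\le0$ is nontrivial, $\alpha>0$, and $\rho=|K|e^{mu}/(\alpha\gamma_n)$ is a probability density. Identity (2) reads
$$u=\alpha\log\langle x\rangle-\alpha V+c,\qquad V(x)=\int H(x,y)\rho(y)\,dy+(\kappa*\rho)(x)\ \ge 0.$$
Thus $\rho=b\,he^{-m\alpha V}\le b\,h$ for a constant $b>0$. In particular, $\rho$ is polynomially bounded.

By (5) and dominated convergence, $\int H(x,y)\rho(y)\,dy=o(\log|x|)$. Estimate (10), with $\rho$ in place of $h$, gives
$$(\kappa*\rho)(x)\le(N+1)\log(4+|x|)\int_{|y-x|<2}\rho\,dy+O(1/|x|)=o(\log|x|).$$
Hence $u(x)/\log|x|\to\alpha$. Since $Ke^{mu}\in L^1$, we get $K\langle x\rangle^{m\beta}\in L^1$ for every $\beta<\alpha$. So $\alpha\le\alpha_1(K)$.

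If (4) holds, Step 4 applies with the bounded function $f=be^{-m\alpha V}$ and gives (3).

Conversely, suppose (3) holds. Then the continuous function $V$ is bounded, so $h\le C'\rho$ for some constant $C'$. By Fatou's lemma,
$$\int h\log\langle y\rangle\,dy\le C'\int\rho\log\langle y\rangle\,dy\le C'\liminf_{|x|\to\infty}V(x)<\infty,$$
which is (4). ∎

**Example.** Let $K=-\langle x\rangle^{-m(1+s)}$ with $s>0$, so that $\alpha_1(K)=s$. By Theorem 2, normal solutions with $\Lambda_u=-\alpha\gamma_n$ exist exactly for $0<\alpha\le s$, and they satisfy (3) exactly when $\alpha<s$. So the strict inequality in Theorem 1 cannot be relaxed in general.
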